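\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lk}{Lk}
\newcommand{\CP}{\mathcal{CP}}

\title{Link conditions and the Haagerup property:\\ a proof by finite averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ashcroft's theorem that the automorphism group of an evenly $\pi$-separated CAT(0) polygonal complex has the Haagerup property. We glue local halfspaces together arbitrarily, count the resulting walls between two points, and average over the finitely many choices that affect the count. No measure on a space of walls is needed, and one family of equations can be dropped from the hypothesis.
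\end{abstract}

\section{Introduction}

Let $X$ be a polygonal complex, that is, a two-dimensional complex assembled from convex Euclidean or hyperbolic polygons. The geometry of $X$ near a point $v$ is recorded by the \emph{link} $\Lk(v)$, the metric graph of directions at $v$. When $v$ is a vertex, this graph has a vertex for each edge at $v$, and an edge of length $\alpha$ for each corner of angle $\alpha$ at $v$.

Links can control analytic properties of the groups that act on $X$. The criterion of \.{Z}uk and Ballmann--\'{S}wi\k{a}tkowski \cite{Zuk,BS} derives Property (T) from a spectral gap in the links. Ashcroft \cite{A21} found a counterpart, in which a rich supply of cutsets in the links yields the Haagerup property. Our aim is a simpler proof of his result.

As in \cite{A21}, all complexes are proper and have finitely many isometry types of cells. The group $\Aut(X)$ of cellular isometries is then locally compact in the compact-open topology, and it acts properly on $X$. The hypotheses of the following two theorems are defined in Section \ref{sec:links}.

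\begin{theoremalph}[{\cite[Theorem A]{A21}}]\label{thm:A}
If a CAT(0) polygonal complex $X$ is evenly $\pi$-separated, then its automorphism group has the Haagerup property.
\end{theoremalph}

An evenly $\pi$-separated complex carries an $\Aut(X)$-invariant \emph{gluable system} of weighted cutsets, whose weights satisfy some additional equations. We do not use the additional equations, and obtain Theorem \ref{thm:A} as the case $G=\Aut(X)$ of the following.

\begin{theoremalph}\label{thm:B}
Suppose that a locally compact group $G$ acts continuously and properly by automorphisms on a CAT(0) polygonal complex, and preserves a gluable system. Then $G$ has the Haagerup property.
\end{theoremalph}

Hruska and Wise \cite[Example 4.3]{HW} built convex walls from cutsets that partition the edges of each link. For properly discontinuous cocompact actions, Ashcroft \cite{A20} allowed the cutsets to overlap, and used gluing equations to splice them together in the quotient, in the manner of \cite{Man,CM}. When no such quotient is available, there is no evident way to splice equivariantly. The proof in \cite{A21} therefore considers all possible trees at once. It puts a $\sigma$-algebra on their walls, constructs a possibly infinite invariant measure by Carath\'eodory extension, and applies the theory of measured walls \cite{CMV}. The fact that the trees separate is taken from \cite{A20}. We know of no other proof of Theorem \ref{thm:A}.

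We instead splice with no regard for the group. Every way of doing so gives an ordinary family of walls, and the number of walls between $x$ and $y$ grows at least linearly with $d(x,y)$. The main observation is that this number depends only on the finitely many choices made along the geodesic $[x,y]$. Its mean is thus a finite average, and is invariant because the group merely permutes the choices. A second simplification is to splice single blocks of partitions, rather than whole partitions. Each tree then comes with one preferred halfspace, which the Mayer--Vietoris sequence provides.

Several ingredients are borrowed. Splicing according to a solution of the gluing equations comes from \cite{A20}, and is analogous to the use of matching equations for normal surfaces. The convexity argument of Lemma \ref{lem:convex} and the case division in the vertex case of Lemma \ref{lem:lower} are as in \cite{A21}. Averaging negative definite kernels over an invariant probability measure is a standard device; compare \cite[Proposition 6.1.5]{CCJJV} and \cite{Jol}, and see \cite{MR} for random walls in connection with percolation. No result of \cite{A20} or \cite{A21} is assumed below.

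In \cite[Section 6]{A21}, Theorem \ref{thm:A} is applied to the triangle complexes of \'{S}wi\k{a}tkowski \cite{Sw} whose links are the Foster graph. Checking the hypothesis for these complexes is a separate computation, which we do not revisit.

\subsection{Structure of the paper}
Section \ref{sec:links} states the link conditions, and Section \ref{sec:haagerup} recalls the Haagerup property. In Section \ref{sec:hypergraphs} we turn an arbitrary gluing into a family of walls. In Section \ref{sec:proof} we count these walls and take the average.

\section{Conditions on links}\label{sec:links}

Fix a CAT(0) polygonal complex $(X,d)$. We use the following standard facts \cite[Chapters I.7, II.1 and II.5]{BH}. The space $X$ is contractible, and any two points $x,y$ are joined by a unique geodesic $[x,y]$. A piecewise straight path is a geodesic if and only if, at each of its interior points, its two directions are at distance at least $\pi$ in the link. No link contains a cycle shorter than $2\pi$. In particular cells, whether open or closed, are embedded and convex. By our standing assumptions, a bounded set meets only finitely many cells.

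The definitions in this section are those of \cite{A20,A21}, in lighter notation.

\begin{definition}[Cutsets]
Let $\Gamma$ be a finite connected metric graph. A \emph{vertex cutset} (respectively \emph{edge cutset}) is a set $C$ of vertices (respectively midpoints of edges) such that $\Gamma-C$ is disconnected. It \emph{separates} two points if they lie in different components of $\Gamma-C$. It is \emph{$\pi$-separated} if its points are pairwise at distance at least $\pi$. An edge cutset is \emph{proper} if it separates the endpoints of every edge that it meets.

A \emph{pair} $(C,P)$ consists of a cutset $C$ and a partition $P$ of $\Gamma-C$ into at least two \emph{blocks}, each a union of components. The pair \emph{separates} two points if they lie in different blocks.
\end{definition}

There are two versions of the link condition, each using a graph $\Delta$ drawn in $X$.
\begin{itemize}
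\item In the \emph{vertex case}, $\Delta=X^{(1)}$ and all cutsets are vertex cutsets.
\item In the \emph{edge case}, the faces of $X$ are regular polygons, all cutsets are edge cutsets, and $\Delta$ is the \emph{antipodal graph}. Its vertices are the vertices and edge midpoints of $X$, and its edges are the axes of symmetry of the faces. The axes of a face cross in $X$, but not in $\Delta$.
\end{itemize}
We identify an oriented edge $e$ of $\Delta$ leaving $v$ with its direction in $\Lk(v)$. A cutset in $\Lk(v)$ is then a set of edges of $\Delta$ leaving $v$.

The \emph{sides} of $e$ are the components of the sets $\operatorname{int}(F)-e$, where $F$ runs over the faces containing $e$. They are open faces in the vertex case, and the two halves of a face in the edge case. The reversed edge $e^{-1}$ has the same sides. Seen from $v$, the sides are the open edges (respectively half-edges) of $\Lk(v)$ that end at the point $e$, so each side lies in a single block of any pair $(C,P)$ in $\Lk(v)$. We write $P_e$ for the resulting partition of the set of sides.

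\begin{definition}[Gluable system]\label{def:gluable}
Suppose that the link of each vertex $v$ of $\Delta$ is connected and has no vertex of degree one. A \emph{gluable system} assigns to each $v$ a set $\CP_v$ of pairs $(C,P)$ in $\Lk(v)$, with $C$ $\pi$-separated and $|C|\geq2$, and to each of these pairs a positive integer $\mu(C,P)$, subject to the following conditions.
\begin{enumerate}[label=\roman*)]
\item In the vertex case, the cutsets occurring in $\CP_v$ cover the vertices of $\Lk(v)$, and two points of $\Lk(v)$ are separated by one of these cutsets whenever they are at distance at least $\pi$ or are distinct neighbours of a vertex. In the edge case, each edge of $\Lk(v)$ meets a proper cutset occurring in $\CP_v$.
\item If a cutset $C$ occurring in $\CP_v$ separates two points, then so does some pair $(C,P)\in\CP_v$.
\item For an edge $e$ of $\Delta$ leaving $v$ and a partition $Q$ of its set of sides, put
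\[
M(e,Q)=\sum_{(C,P)\in\CP_v\,:\ e\in C,\ P_e=Q}\mu(C,P).
\]
Then the \emph{gluing equations} $M(e,Q)=M(e^{-1},Q)$ hold for all $e$ and $Q$.
\end{enumerate}
A group \emph{preserves} the system if it permutes the pairs and preserves $\mu$.
\end{definition}

\begin{definition}[Evenly $\pi$-separated]
The complex $X$ is \emph{evenly $\pi$-separated} if it has a gluable system, preserved by $\Aut(X)$, such that for each pair $(C,P)$ of the system the number $M(e,P_e)$ is the same for all $e\in C$.
\end{definition}

\begin{remark}
In the language of \cite{A21}, pairs at the two ends of $e$ whose cutsets contain $e$ and $e^{-1}$ are \emph{equatable} when they induce the same partition of the sides. The sums of $\mu$ over the classes denoted there by $[[C,P]]_e$ and $[C,P]_{e^{-1}}$ are $M(e,P_e)$ and $M(e^{-1},P_e)$.
\end{remark}

\section{Walls and the Haagerup property}\label{sec:haagerup}

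A symmetric kernel $\delta\colon Y\times Y\to[0,\infty)$ that vanishes on the diagonal is \emph{conditionally negative definite} if $\sum_{i,j}c_ic_j\delta(y_i,y_j)\leq0$ for all $y_1,\dots,y_n\in Y$ and all real $c_1,\dots,c_n$ with sum zero. A locally compact group $G$ has the \emph{Haagerup property} if there is a continuous proper function $\psi\colon G\to[0,\infty)$ such that $(g,h)\mapsto\psi(g^{-1}h)$ is conditionally negative definite. See \cite{AW} and \cite[Theorem 2.1.1]{CCJJV} for the equivalence with the other usual definitions.

We describe a wall in $Y$ by the indicator function $h\colon Y\to\{0,1\}$ of one of its halfspaces. Let $(h_k)$ be a family of such functions for which $\delta(x,y)=\sum_k(h_k(x)-h_k(y))^2$ is always finite. It is well known \cite{BJS,HP} that $\delta$ is conditionally negative definite: if $\sum_ic_i=0$, then
\begin{equation}\label{eq:cnd}
\sum_{i,j}c_ic_j\,\delta(y_i,y_j)=-2\sum_k\Big(\sum_ic_ih_k(y_i)\Big)^2\leq0.
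\end{equation}

\section{Hypergraphs and their halfspaces}\label{sec:hypergraphs}

Fix a gluable system on $X$. No group is involved in this section.

\subsection{Pieces and gluings}

\begin{definition}[Pieces]
A \emph{piece} at a vertex $v$ of $\Delta$ is a tuple $a=(v,C,P,A,i)$, where $(C,P)\in\CP_v$, $A$ is a block of $P$, and $1\leq i\leq\mu(C,P)$. An \emph{arm} of $a$ is an edge $e\in C$ that has a side in $A$. The \emph{type} of this arm is the set of all sides of $e$ that lie in $A$.
\end{definition}

There are finitely many pieces at each vertex. The arms of $a$ form the frontier of $A$ in $\Lk(v)$, so there is at least one, as $\Lk(v)$ is connected. Let $U_a$ be the open star of $v$, that is, the union of the interiors of the cells containing $v$. For $x\in U_a-\{v\}$ put
\[
h_a(x)=\begin{cases}1&\text{if the direction of $[v,x]$ at $v$ lies in $A$,}\\0&\text{otherwise.}\end{cases}
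\]
An edge of $\Delta$ runs all the way across its cell, so a point of $U_a$ in the direction of an arm lies on that arm. Hence $h_a$ is locally constant off the arms of $a$.

For an oriented edge $e$ of $\Delta$ and a non-empty set $B$ of its sides, let $S(e,B)$ be the set of pieces that have $e$ as an arm of type $B$. A pair $(C,P)$ with $e\in C$ contributes $\mu(C,P)$ such pieces if $B\in P_e$, and none otherwise. The gluing equations therefore give
\[
|S(e,B)|=\sum_{Q\ni B}M(e,Q)=\sum_{Q\ni B}M(e^{-1},Q)=|S(e^{-1},B)|.
\]

\begin{definition}[Gluings and hypergraphs]
For an unoriented edge $e$ of $\Delta$, let $\Omega_e$ be the finite non-empty set of ways to match $S(e,B)$ bijectively with $S(e^{-1},B)$ for every $B$. A \emph{gluing} is an element $\omega=(\omega_e)$ of $\prod_e\Omega_e$. It defines a graph $\Sigma_\omega$ whose vertices are the pieces, and in which two pieces matched by $\omega_e$ are joined by a copy of $e$. The components of $\Sigma_\omega$ are the \emph{hypergraphs} of $\omega$.
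\end{definition}

\begin{lemma}\label{lem:convex}
The natural map $\Sigma_\omega\to X$ embeds each hypergraph isometrically as a closed convex subset.
\end{lemma}

\begin{proof}
At each piece, $\Sigma_\omega$ has exactly one edge over each arm, and distinct arms are at distance at least $\pi$ in the link. So every path without backtracking maps to a geodesic. Any two points of a hypergraph are joined by such a path. The image is closed because it is a locally finite union of segments.
\end{proof}

We regard hypergraphs as subsets of $X$, but count them separately even when their images coincide.

\subsection{The halfspace of a hypergraph}

\begin{lemma}\label{lem:halfspace}
For each hypergraph $\Lambda$ there is a unique locally constant function $h_\Lambda\colon X-\Lambda\to\{0,1\}$ that agrees with $h_a$ on $U_a-\Lambda$ for every piece $a$ of $\Lambda$.
\end{lemma}

\begin{proof}
Let $a,b$ be distinct pieces of $\Lambda$, at vertices $v,w$, and let $x\in (U_a\cap U_b)-\Lambda$. We claim that $h_a(x)=h_b(x)$. The closed cell $F$ with $x$ in its interior contains $v$ and $w$. By convexity it contains $[v,w]$, which is the path from $a$ to $b$ in $\Lambda$. Thus $x\in U_c$ for every piece $c$ on this path, and we may assume that $a$ and $b$ are matched along an edge $e\subseteq F$. Since $x\notin e$, the cell $F$ is a face and $x$ lies in a side of $e$. Now $h_a(x)$ and $h_b(x)$ both record whether this side belongs to the common type of the two matched arms. This proves the claim.

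The set $N=\bigcup_{a\in\Lambda}U_a$ is a connected open neighbourhood of $\Lambda$, and by the claim the $h_a$ define a locally constant function $h$ on $N-\Lambda$. Consider the Mayer--Vietoris sequence with $\mathbb Z/2$ coefficients,
\[
H^0(N)\oplus H^0(X-\Lambda)\longrightarrow H^0(N-\Lambda)\longrightarrow H^1(X)=0.
\]
Here $H^0$ is the group of locally constant functions, so $H^0(N)$ consists of the constants. Hence $h$ extends to a locally constant function on $X-\Lambda$. The extension is unique because every component of $X-\Lambda$ meets $N$.
\end{proof}

\section{The Haagerup property for groups preserving a gluable system}\label{sec:proof}

Let $Y\neq\emptyset$ be the set of points of $X$ that lie on no edge of $\Delta$. For a gluing $\omega$ and $x,y\in Y$, put
\[
d_\omega(x,y)=\#\{\text{hypergraphs $\Lambda$ of $\omega$}\;:\;h_\Lambda(x)\neq h_\Lambda(y)\}.
\]

\begin{lemma}\label{lem:finite}
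The number $d_\omega(x,y)$ is finite, and depends only on the coordinates $\omega_e$ for the finitely many edges $e$ of $\Delta$ that meet $[x,y]$.
\end{lemma}

\begin{proof}
These coordinates determine the finite subgraph $\Sigma'$ of $\Sigma_\omega$ formed by the closed edges that meet $[x,y]$. A hypergraph that misses $[x,y]$ does not contribute to $d_\omega(x,y)$. Any other hypergraph $\Lambda$ meets $[x,y]$ in a segment $[p,q]$, possibly a point, by Lemma \ref{lem:convex}. So $\Lambda\cap\Sigma'$ is connected, and these hypergraphs correspond bijectively to the components of $\Sigma'$.

The component $\Lambda\cap\Sigma'$ determines $p$ and $q$, and contains pieces $a,b$ with $p\in U_a$ and $q\in U_b$. Since $h_\Lambda$ is constant on $[x,p)$, the value $h_\Lambda(x)$ is that of $h_a$ just before $p$. Likewise $h_\Lambda(y)$ is the value of $h_b$ just after $q$. Thus $\Sigma'$ determines $d_\omega(x,y)$.
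\end{proof}

\begin{lemma}\label{lem:lower}
Let $D$ be the largest diameter of a cell of $X$. For every gluing $\omega$ and all $x,y\in Y$,
\[
d_\omega(x,y)\geq d(x,y)/D-2.
\]
\end{lemma}

\begin{proof}
Let $\gamma=[x,y]$. Call an interior point $p$ of $\gamma$ a \emph{crossing} if there are a vertex $v$ of $\Delta$ and a pair $(C,P)\in\CP_v$ such that either
\begin{enumerate}[label=(\alph*)]
\item $p=v$, and the two directions of $\gamma$ at $p$ lie in different blocks of $P$; or
\item $p$ is interior to an edge $e\in C$, and $\gamma$ passes at $p$ between two sides of $e$ that lie in different blocks of $P$.
\end{enumerate}
Given a crossing, let $A$ be one of these two blocks, and let $\Lambda$ be the hypergraph containing the piece $a=(v,C,P,A,1)$. Near $p$, the set $\Lambda$ coincides with the union of the arms of $a$. So $p$ is isolated in $\Lambda\cap\gamma$, and convexity gives $\Lambda\cap\gamma=\{p\}$. As $h_a$ changes value along $\gamma$ at $p$, we have $h_\Lambda(x)\neq h_\Lambda(y)$. Different crossings give different hypergraphs, so $d_\omega(x,y)$ is at least the number of crossings.

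Write $\gamma=\gamma_1\cdots\gamma_n$, where the $\gamma_j$ are the closures of the non-degenerate intervals in which $\gamma$ meets open cells. Then $n\geq d(x,y)/D$, and it suffices to find $n-2$ crossings. A geodesic running inside an open cell can leave it only at its boundary. Hence each junction of consecutive $\gamma_j$ is either a vertex of $X$, or a point where $\gamma$ passes across an edge from one face to another. Also, each $\gamma_j$ with $1<j<n$ is either an edge of $X$ or a chord through the interior of a face. We now apply conditions i) and ii) of Definition \ref{def:gluable}.

\emph{In the vertex case, every junction is a crossing.} At a vertex, the directions of $\gamma$ are at distance at least $\pi$, so (a) holds. Otherwise $\gamma$ passes between two sides of an edge $e$. In the link of the initial vertex of $e$, these sides are distinct edges joining $e$ to vertices $w$ and $w'$. If $w\neq w'$, choose a pair that separates $w$ and $w'$. If $w=w'$, the two edges form a cycle, so their midpoints are at distance at least $\pi$; choose a pair that separates the midpoints. Either way the two sides lie in different blocks. This forces $e\in C$, and (b) holds.

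\emph{In the edge case, every $\gamma_j$ with $1<j<n$ has a crossing in its interior.} Here the endpoints of any edge of a link are separated by some pair. If $\gamma_j$ is an edge of $X$ with midpoint $v$, then the directions of $\gamma$ at $v$ are the endpoints of an edge of $\Lk(v)$, so (a) holds. Suppose that $\gamma_j$ is a chord of a face $F$. Its endpoints divide $\partial F$ into two open arcs, each containing a corner of $F$. Choose a corner $v$ in an arc whose length is at most half the perimeter. The axis $e$ of $F$ starting at $v$ ends in the other arc, so $\gamma_j$ passes from one side of $e$ to the other. A pair that separates the endpoints of the edge of $\Lk(v)$ with midpoint $e$ then gives (b).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
It suffices to prove Theorem \ref{thm:B}. Given $x,y\in Y$, choose a finite set $E$ of edges of $\Delta$ that includes all those meeting $[x,y]$, and let
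\[
\delta(x,y)=\text{the mean of $d_\omega(x,y)$ over the finite set }\prod_{e\in E}\Omega_e.
\]
By Lemma \ref{lem:finite}, this is well defined and independent of $E$. On a finite subset of $Y$ one set $E$ serves for all $x$ and $y$, so there $\delta$ is a mean of finitely many kernels $d_\omega$. By \eqref{eq:cnd}, $\delta$ is conditionally negative definite.

Since $G$ preserves the system, it acts on pieces by
\[
g(v,C,P,A,i)=(gv,gC,gP,gA,i).
\]
Thus $g\in G$ induces bijections $\Omega_e\to\Omega_{ge}$, and carries the hypergraphs of $\omega$ to those of $g\omega$. Uniqueness in Lemma \ref{lem:halfspace} gives $h_{g\Lambda}(gx)=h_\Lambda(x)$, so $d_{g\omega}(gx,gy)=d_\omega(x,y)$. Taking means, we get $\delta(gx,gy)=\delta(x,y)$.

Fix $o\in Y$ and put $\psi(g)=\delta(o,go)$. The kernel $\psi(g^{-1}h)=\delta(go,ho)$ is conditionally negative definite. Each cell has finitely many symmetries, so the orbit $Go$ is discrete. Hence $\psi$ is locally constant, and in particular continuous. Finally, Lemma \ref{lem:lower} gives
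\[
\psi(g)\geq d(o,go)/D-2.
\]
As $G$ acts properly on the proper space $X$, the function $\psi$ is proper.
\end{proof}

\begin{remark}
In \cite{A21}, regularity of a face is glossed as equality of its angles. The theorems also hold if, in the edge case, the faces are only assumed to be equiangular. Replace each face by the regular Euclidean polygon with unit edges and the same number of corners. No angle decreases, so the new complex is CAT(0) by Gromov's link condition \cite[Chapter II.5]{BH}, and the cutsets remain $\pi$-separated. The group still acts properly and preserves the system, so Theorem \ref{thm:B} applies.
\end{remark}

\end{document}
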